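\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\tu}{\tilde u}
\newcommand{\tm}{\tilde m}
\newcommand{\tw}{\tilde w}
\newcommand{\tA}{\tilde A}
\newcommand{\tM}{\tilde M}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mean field games with congestion: a short proof]
{Mean field games with congestion:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

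\begin{abstract}
We give a short, self-contained proof of the theorems of Achdou and Porretta on
the existence and uniqueness of weak solutions to viscous mean field games with
congestion, on an arbitrary time horizon. Two solutions are tested against each
other simultaneously, with an even mollifier. The resulting integrand has an
integrable upper bound by Young's inequality, and Fatou's lemma applies. Singular
and non singular Hamiltonians are treated with the same approximation and the same
inequality. Renormalized solutions, Young measures and strong convergence of
truncations are not used.
\end{abstract}

\maketitle

\section{Introduction}

The mean field games of Lasry and Lions \cite{LL} describe the equilibria of a
continuum of identical agents by a backward Hamilton--Jacobi equation coupled with
a forward Kolmogorov equation. With local couplings, on the torus
$\Omega=\R^N/\Z^N$, the system is
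\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\nu\Delta u+H(t,x,m,Du)=F(t,x,m)&\text{in }(0,T)\times\Omega,\\
\partial_tm-\nu\Delta m-\dive\big(mH_p(t,x,m,Du)\big)=0&\text{in }(0,T)\times\Omega,\\
m(0)=m_0,\qquad u(T)=G(x,m(T))&\text{in }\Omega.
\end{cases}
\end{equation}
In the congestion models of Lions \cite{Lions}, motion is expensive inside a crowd.
The typical Hamiltonian is
\[
H=\frac1\beta\,\frac{|p|^\beta}{(m+\mu)^\alpha},\qquad 1<\beta\le2,\quad\alpha>0,\quad\mu\ge0,
\]
and the congestion is called \emph{singular} if $\mu=0$. Lions showed that the
monotonicity argument for uniqueness applies to this example when
$\alpha\le4(\beta-1)/\beta$.

Solutions for small $T$ were constructed in \cite{GV,Graber}. Without congestion,
theories of weak solutions were developed in \cite{P15,CGPT}. Building on
\cite{P15}, Achdou and Porretta \cite{AP} proved existence and uniqueness of weak
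solutions with congestion for every $T$, both for $\mu>0$ and for $\mu=0$. Later
work based on monotone operators concerns solutions in the weaker sense of
variational inequalities \cite{FGT}, stationary problems \cite{FGU}, first order
problems \cite{GU}, or weak--strong uniqueness \cite{FGM}. We know of no proof of
the theorems of \cite{AP} other than the original one. The purpose of this paper is
to give a simpler one.

The main obstacle is integrability. To compare two solutions $(u,m)$ and
$(\tu,\tm)$, one tests the equation of $u$ with $\tm$, and that of $\tu$ with $m$.
The definition of a solution does not directly control products such as
$\tm H(m,Du)$. In \cite[Section 5]{AP} an inequality is proved for each of the two
pairings. The cases $\alpha\le1$ and $\alpha>1$ need different arguments, the second
being a bootstrap on mollified quantities, and both are repeated for $\mu=0$. We
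observe that \emph{only the sum of the two pairings is needed, and the sum is
bounded pointwise}. After mollification by an even kernel, it is the integral of one
expression over pairs of points $(x,y)$. In that expression the two Hamiltonians
absorb the two dangerous terms (Lemma \ref{L:point}), so Fatou's lemma can be
applied.

The other steps are shortened as well. We approximate \eqref{MFG} only once, by
multiplying $H$ and $H_p$ by the same cut-off; this leaves two heat equations with
bounded data. The estimates need only Gronwall's lemma. The proof in \cite{AP}
imports the compactness and renormalization theory for Fokker--Planck equations
from \cite{P15}, and the strong convergence of truncations from \cite{P99}. Here
these are replaced by direct arguments, namely Proposition \ref{P:limit} and Lemmas
\ref{L:cont}, \ref{L:HJ} and \ref{L:energy}. We take for granted only basic real and
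convex analysis, Schauder's theorem and the linear heat equation.

The notions of solution are those of \cite{AP}. So is the overall plan, which goes
back to \cite{P15}: an energy estimate, a crossed inequality, and the use of the
latter to identify $u(T)$ by monotonicity in the manner of Minty \cite{Minty}.
Mollification combined with Jensen's inequality is used in \cite{CGPT,P15,AP}.
Doubling of variables is due to Kruzhkov \cite{Kr}, and solutions of first order
games are paired with their translates in \cite{GM,GU}. Exponential test functions
for quadratic Hamiltonians are classical \cite{BMP,P99}, as is the logarithmic
estimate \cite{Nash} behind Lemma \ref{L:pos}.

Section 2 lists the assumptions and Section 3 states the results. Section 4
constructs approximate solutions and their limit, and Section 5 proves the crossed
inequality; both sections cover every $\mu\ge0$. The proofs are completed in
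Section 6 for $\mu>0$ and in Section 7 for $\mu=0$.

\section{Running assumptions}

Let $\nu,T>0$, $\mu\ge0$ and $Q=(0,T)\times\Omega$. Unless otherwise indicated,
$\int$ is the Lebesgue integral over $\Omega$ and $\iint$ the one over $Q$. We often
omit the arguments $(t,x)$. The datum $m_0\in C(\Omega)$ is nonnegative, with
$\int m_0=1$. The exponents satisfy
\begin{equation}\label{exp}
1<\beta\le2,\qquad0<\alpha\le\beta,\qquad\text{and }\ \alpha<\beta\ \text{ if }\mu=0.
\end{equation}
We put $\beta'=\beta/(\beta-1)$, $\gamma=\alpha/(\beta-1)$ and $M=m+\mu$.

The Hamiltonian is defined for $m\ge0$ with $M>0$. It is measurable in $(t,x)$,
continuous in $m$, and convex and $C^1$ in $p$. By convexity, $H$ and $H_p$ are then
jointly continuous in $(m,p)$ \cite[Theorems 10.8 and 25.7]{Rock}. We assume that,
for positive constants $c_0,\dots,c_3,\sigma$,
\begin{align}
H(m,0)&\le0,\label{H0}\\
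H(m,p)&\ge c_0|p|^\beta M^{-\alpha}-c_1(1+m^\gamma),\label{H1}\\
|H_p(m,p)|&\le c_2\big(1+|p|^{\beta-1}M^{-\alpha}\big),\label{H2}\\
H_p(m,p)\cdot p&\ge(1+\sigma)H(m,p)-c_3(1+m^\gamma).\label{H3}
\end{align}
If $\mu=0$, we also assume that
\begin{equation}\label{H4}
\liminf_{m\downarrow0}H(m,0)\ge0 .
\end{equation}
This follows from the condition $H(t,x,0,p)\ge0$ of \cite{AP} and continuity in $m$.

The costs $F(t,x,m)$ and $G(x,m)$ are measurable, and continuous in $m\ge0$, and $G$
is nondecreasing in $m$. There are constants $\lambda,\kappa>0$ and functions $f,g$,
with $f$ nondecreasing and $rf(r)$, $rg(r)$ convex, such that
\[
\lambda f(m)-\kappa\le F\le\lambda^{-1}f(m)+\kappa,\qquad
\lambda g(m)-\kappa\le G\le\lambda^{-1}g(m)+\kappa .
\]
All four functions are bounded below, and bounded when $m$ is bounded. Adding a
constant $c$ to $G$, or to $F$, only adds $c$, or $c(T-t)$, to $u$ in the definitions
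below. After adding constants to $F,G,f,g$, we may therefore assume that
\begin{equation}\label{FG}
f,g\ge1,\qquad C^{-1}f\le F\le Cf,\qquad C^{-1}g\le G\le Cg .
\end{equation}
Here and below, $C$ denotes a constant independent of the approximation parameters.
For every $R>0$,
\begin{equation}\label{FR}
F\le C_R+mF/R,\qquad G\le C_R+mG/R .
\end{equation}

For uniqueness we shall require that, for a.e.\ $(t,x)$,
\begin{equation}\label{mon}
\begin{split}
&\big[(F-H)(m,p)-(F-H)(\tm,\tilde p)\big](m-\tm)\\
&\qquad+\big[mH_p(m,p)-\tm H_p(\tm,\tilde p)\big]\cdot(p-\tilde p)>0
\end{split}
\end{equation}
whenever $m,\tm>0$ and $(m,p)\ne(\tm,\tilde p)$.

The growth conditions are conveniently expressed through
\[
A(m,p)=1+M^\gamma+|p|^\beta M^{-\alpha},\qquad L(m,p)=H_p\cdot p-H .
\]

\begin{lemma}\label{L:struct}
We have $L\ge0$ and
\begin{gather}
|p|\le A^{1/\beta}M^{\alpha/\beta},\qquad|H_p|\le CA^{1/\beta'}M^{-\alpha/\beta},\label{s1}\\
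c_0A-C(1+M^\gamma)\le H\le CA,\label{s2}\\
M^\gamma|H_p|^2\le CA\le C'(L+1+M^\gamma).\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Convexity and \eqref{H0} give $L\ge0$. The bound on $|p|$ is clear. Since
$\gamma/\beta'=\alpha/\beta$, we have
$A^{1/\beta'}M^{-\alpha/\beta}=(A/M^\gamma)^{1/\beta'}\ge1$, so \eqref{H2} gives the
bound on $H_p$. Then \eqref{s2} follows from \eqref{H1} and $H\le H_p\cdot p$.
Finally, $\beta'\ge2$ gives $|H_p|^2\le CA/M^\gamma$, and the last inequality follows
from \eqref{H3} and \eqref{s2}.
\end{proof}

\section{Main results}

Let $s\in L^1(Q)$ and $v_T\in L^1(\Omega)$. We call
$v\in L^\infty(0,T;L^1(\Omega))$ a \emph{subsolution with data $(s,v_T)$} if
\begin{equation}\label{sub}
\iint v(\vfi_t-\nu\Delta\vfi)\le\iint s\vfi+\int v_T\,\vfi(T)
\end{equation}
for all nonnegative $\vfi\in C_c^\infty((0,T]\times\Omega)$. It is a \emph{solution}
if equality holds. The difference of the two sides of \eqref{sub} is a measure
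$\pi\ge0$ on $(0,T]\times\Omega$, the \emph{defect} of $v$.

Take a test function $\min(t/\tau,1)\,\vfi(t,x)$, with $\vfi$ smooth on $\overline Q$,
and let $\tau\to0$. The choice $\vfi=1$ shows that $\pi$ is finite. The general
choice then shows that $\tau^{-1}\int_0^\tau v\,dt$ converges weakly-$*$ to a measure
$v(0)$, which is the trace used in \cite{AP}, and that
\begin{equation}\label{rep}
\langle v(0),\vfi(0)\rangle+\iint v(\vfi_t-\nu\Delta\vfi)+\int\vfi\,d\pi
=\iint s\vfi+\int v_T\,\vfi(T).
\end{equation}
By density, \eqref{rep} holds for all $\vfi\in W^{1,1}(0,T;C^2(\Omega))$.

To a pair $(u,m)$ with $m\ge0$ we attach the functions $F=F(m)$ and
\[
h=H(m,Du),\qquad w=mH_p(m,Du),\qquad A=A(m,Du).
\]
On $\{M=0\}$, which is empty if $\mu>0$, we set $h=0$, $w=0$ and $A=1$.

\subsection{Case of non singular congestion}

\begin{definition}\label{D:ns}
Let $\mu>0$. A pair $(u,m)$ is a \emph{weak solution} of \eqref{MFG} if:
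\begin{itemize}
\item[(i)] $0\le m\in C([0,T];L^1(\Omega))$, and $u\in L^q(0,T;W^{1,q}(\Omega))$ for
all $q<\frac{N+2}{N+1}$;
\item[(ii)] $\Lambda:=mF+(1+m)A\in L^1(Q)$ and $m(T)G(m(T))\in L^1(\Omega)$;
\item[(iii)] $u$ is bounded below and is a solution with data $(F-h,G(m(T)))$;
\item[(iv)] $\partial_tm-\nu\Delta m=\dive w$ in the sense of distributions, and
$m(0)=m_0$.
\end{itemize}
\end{definition}

The condition on $\Lambda$ says that $mF$, $m^{1+\gamma}$ and
$(1+m)|Du|^\beta M^{-\alpha}$ are integrable. Condition (iv) gives $\int m(t)=1$.

\begin{theorem}\label{T:ns}
Let $\mu>0$. Under assumptions \eqref{exp}--\eqref{H3} and the above conditions on
$F,G,m_0$, problem \eqref{MFG} has a weak solution. If \eqref{mon} holds, the weak
solution is unique.
\end{theorem}

\subsection{Case of singular congestion}

For $\mu=0$ we add to (ii) the requirement that $Du=0$ a.e.\ on $\{m=0\}$. For every
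$\mu\ge0$, Lemma \ref{L:struct} then gives, a.e.\ in $Q$,
\begin{equation}\label{pt}
\begin{gathered}
c_0A-C(1+M^\gamma)\le h\le CA,\\
|Du|\le A^{1/\beta}M^{\alpha/\beta},\qquad|w|\le CA^{1/\beta'}M^{1-\alpha/\beta}.
\end{gathered}
\end{equation}
So (ii) and \eqref{FR} make $F$, $h$, $w$, $mh$ and $w\cdot Du$ integrable, and we
can define
\[
\cE(u,m)=\int G(m(T))\,m(T)+\iint\big[(F-h)m+w\cdot Du\big].
\]

\begin{definition}\label{D:s}
Let $\mu=0$. A pair $(u,m)$ is a \emph{weak solution} of \eqref{MFG} if (i), (ii)
and (iv) hold, $u$ is bounded below and is a subsolution with data
$(F-h,G(m(T)))$, and
\begin{equation}\label{en}
\langle u(0),m_0\rangle=\cE(u,m).
\end{equation}
\end{definition}

\begin{theorem}\label{T:s}
Let $\mu=0$. Under assumptions \eqref{exp}--\eqref{H4} and the above conditions on
$F,G,m_0$, problem \eqref{MFG} has a weak solution. If \eqref{mon} holds and
$F(t,x,m)>F(t,x,0)$ for $m>0$, the weak solution is unique.
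\end{theorem}

\begin{remark}
These statements contain Theorems 3.6 and 3.8 of \cite{AP}. There it is assumed that
$\alpha\le4(\beta-1)/\beta$, with $\alpha<2$ if $\mu=0$ and $\beta=2$. This implies
\eqref{exp}, because $(\beta-2)^2\ge0$. For uniqueness, \cite{AP} requires
\[
\tau\mapsto z\,(F-H)(m+\tau z,p+\tau r)+(m+\tau z)\,H_p(m+\tau z,p+\tau r)\cdot r
\]
to be strictly increasing on $[0,1]$ when $(z,r)\neq(0,0)$. Comparing $\tau=0$ and
$\tau=1$ gives \eqref{mon}. For $\mu>0$, the wording of \cite{AP} includes the case
$m=z=0$, in which this function vanishes identically. Condition \eqref{mon} leaves
that case out, and Lemma \ref{L:pos} shows that it is not needed.
\end{remark}

\section{Approximations of \eqref{MFG}}\label{S:approx}

Let $\Gamma$ be the heat kernel of $\partial_t-\nu\Delta$ on $\Omega$. Recall that
$\Gamma,D\Gamma\in L^q(Q)$ for $q<\frac{N+2}{N+1}$ and that
$\|D\Gamma(t)\|_{L^1}\le Ct^{-1/2}$. Convolution with an integrable kernel is compact
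from finite measures to $L^1(Q)$, as one sees by approximating the kernel with smooth
ones. Duhamel's formula thus gives the following standard facts (compare \cite{BP}).
\begin{itemize}
\item[(a)] There is a unique solution with data $(s,v_T)\in L^1\times L^1$. The linear
map from the data to the solution is continuous into
$C([0,T];L^1)\cap L^q(0,T;W^{1,q})$ and compact into $L^1(0,T;W^{1,1})$. Every
subsolution lies below the solution.
\item[(b)] Let $m$ solve $\partial_tm-\nu\Delta m=\dive w$, $m(0)=m_0$. The map
$w\mapsto m$ is compact from $L^1(Q)$ to $L^1(Q)$ and continuous from $L^2(Q)$ to
$C([0,T];L^2)$. Moreover $\|m\|_\infty\le\|m_0\|_\infty+C\|w\|_\infty$.
\end{itemize}
For bounded data, both solutions are bounded and belong to $L^2(0,T;H^1)$, so the
usual energy computations are valid. We use Fatou's lemma also for sequences bounded
on one side by an $L^1$-convergent sequence, and we extract subsequences without
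relabelling.

Let $\theta_n(m,p)=\min\{1,(n-m-|p|)^+\}$, and consider the system
\begin{equation}\label{app}
\begin{cases}
-\partial_tu_n-\nu\Delta u_n=F(m_n)-h_n,&u_n(T)=G(m_n(T)),\\
\partial_tm_n-\nu\Delta m_n=\dive w_n,&m_n(0)=m_0,
\end{cases}
\end{equation}
where
\begin{equation}\label{hw}
(h_n,w_n)=\theta_n(m_n,Du_n)\,
\big(H(m_n+\tfrac1n,Du_n),\ m_nH_p(m_n+\tfrac1n,Du_n)\big).
\end{equation}
We abbreviate $\theta_n=\theta_n(m_n,Du_n)$ and $F_n=F(m_n)$, and we write
$M_n,A_n,L_n$ for the values of $M,A,L$ at $(m_n+\frac1n,Du_n)$.

\begin{lemma}
Problem \eqref{app} has a bounded solution with $u_n\ge0$ and $m_n\ge0$.
\end{lemma}

\begin{proof}
The right side of \eqref{hw} is bounded by a constant $K_n$. Consider the closed
convex subset of $L^1(Q)^{1+N}$ formed by the pairs $(h,w)$ bounded by $K_n$. Given
such a pair, define $m$ by (b), and then $u$ by (a) with data
$(F(m^+)-h,G(m^+(T)))$. These data are bounded independently of $(h,w)$. Evaluating
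the right side of \eqref{hw} at $(m^+,Du)$ gives a new pair in the same set. By (a),
(b) and dominated convergence, this map is continuous and compact. Schauder's theorem
provides a fixed point.

At the fixed point, $w=0$ on $\{m\le0\}$, so testing with $m^-$ gives $m\ge0$. Since
$L\ge0$ and $H_p$ is bounded on the support of the cut-off, $h\le C_n|Du|$. As
$F,G\ge0$, testing with $u^-$ and using Gronwall's lemma gives $u\ge0$.
\end{proof}

\begin{lemma}\label{L:est}
Uniformly in $n$,
\begin{equation}\label{est}
\sup_t\int\big(u_n+M_n^{1+\gamma}\big)(t)+\int u_n(T)m_n(T)
+\iint\big[m_nF_n+\theta_n(1+M_n)A_n\big]\le C .
\end{equation}
\end{lemma}

\begin{proof}
Testing each equation with the other unknown gives
\begin{equation}\label{enn}
\cE_n:=\int u_n(T)m_n(T)+\iint m_n(F_n+\theta_nL_n)=\int u_n(0)\,m_0 ,
\end{equation}
where all the terms are nonnegative. Testing the second equation with $M_n^\gamma$
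and using \eqref{s3}, we get
\[
\frac1{1+\gamma}\frac d{dt}\int M_n^{1+\gamma}
\le\frac\gamma{4\nu}\int M_n^{\gamma-1}|w_n|^2
\le C\int\big(\theta_nm_nL_n+1+M_n^{1+\gamma}\big).
\]
By Gronwall's lemma, $\sup_t\int M_n^{1+\gamma}\le C(1+\cE_n)$. Now integrate the
first equation over $(t,T)\times\Omega$. By \eqref{s2}, \eqref{FR} and
$M^\gamma\le R^\gamma+M^{1+\gamma}/R$,
\[
\sup_t\int u_n(t)+\iint\theta_nA_n
\le C\int u_n(T)+C\iint(F_n+1+M_n^\gamma)\le C_R+\frac CR(1+\cE_n).
\]
Since $\cE_n\le\|m_0\|_\infty\int u_n(0)$, a large $R$ gives $\cE_n\le C$. The
remaining term $\iint\theta_nm_nA_n$ is then bounded by \eqref{s3}.
\end{proof}

The next lemma will give the continuity in time of the limit density.

\begin{lemma}\label{L:cont}
Let $m(t)$, $0\le t\le T$, be probability densities, and let
$|w|^2/(1+m)\in L^1(Q)$. Suppose that for all $t$ and all smooth $\vfi$,
\begin{equation}\label{FP}
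\int m(t)\vfi(t)-\int m_0\,\vfi(0)
=\int_0^t\!\!\int\big[m(\vfi_t+\nu\Delta\vfi)-w\cdot D\vfi\big].
\end{equation}
Then $m\in C([0,T];L^1(\Omega))$.
\end{lemma}

\begin{proof}
Fix $t$ and a smooth $\psi$ on $\Omega$ with $|\psi|\le1$. Let $\vfi$ solve
$\vfi_t+\nu\Delta\vfi=0$ on $(0,t)$ with $\vfi(t)=\psi$, so that $|\vfi|\le1$. Put
$X=\int_0^t\!\int(1+m)|D\vfi|^2$. The function $1+m$ also satisfies \eqref{FP}, with
initial value $1+m_0$. Testing it with $\vfi^2$ gives
\[
2\nu X\le2+2\int_0^t\!\!\int|w||D\vfi|\le2+CX^{1/2},
\]
so $X\le C$, uniformly in $t$ and $\psi$. Let $m^k\in C([0,T];L^2)$ be given by (b)
with flux $w\1_{\{|w|\le k\}}$. Then
\[
\int(m-m^k)(t)\,\psi=-\int_0^t\!\!\int\1_{\{|w|>k\}}\,w\cdot D\vfi
\le C\Big(\iint\1_{\{|w|>k\}}\frac{|w|^2}{1+m}\Big)^{1/2}.
\]
Hence $m^k(t)\to m(t)$ in $L^1(\Omega)$, uniformly in $t$.
\end{proof}

At first, $u_n(T)$ converges only weakly. To record the integrability of its limit,
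we introduce
\[
\Psi(x,k)=\sup_{r\ge0}\ r\,\big(k-G(x,r)\big).
\]
This function is nonnegative, and convex and lower semicontinuous in $k$. Since $G$
is nonnegative and nondecreasing, $\Psi(x,G(x,m))\le mG(x,m)$.

We call $(u,m,u_T)$ a \emph{relaxed solution} if (i), (ii) and (iv) hold and $u$ is a
subsolution with data $(F-h,u_T)$, where $0\le u_T\in L^1(\Omega)$ and
$\Psi(\cdot,u_T)\in L^1(\Omega)$. Every weak solution is a relaxed solution, with
$u_T=G(m(T))$.

\begin{prop}\label{P:limit}
There is a relaxed solution $(u,m,u_T)$, with $u\ge0$, such that along a subsequence:
\begin{enumerate}
\item $(u_n,Du_n,m_n,F_n,M_n^\gamma)\to(u,Du,m,F,M^\gamma)$ a.e.\ and in $L^1(Q)$;
\item $u_n(T)\rightharpoonup u_T$ and $m_n(T)\rightharpoonup m(T)$ weakly in $L^1(\Omega)$;
\item $\limsup_n\int u_n(0)\,m_0\le\langle u(0),m_0\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Compactness.} For measurable $S\subset Q$, H\"older's inequality, \eqref{s1}
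and \eqref{est} give
\begin{equation}\label{flux}
\iint\1_S|w_n|\le C\Big(\iint\1_S\,M_n^{\beta-\alpha}(1+M_n)^{1-\beta}\Big)^{1/\beta}.
\end{equation}
The last integrand is at most $1+M_n$. By \eqref{est} and \eqref{FR}, the sequences
$m_n$, $M_n^\gamma$, $F_n$ and $u_n(T)$ are equi-integrable, and hence so is $w_n$.
By \eqref{s2} and \eqref{est}, $h_n$ is bounded in $L^1(Q)$. Facts (a) and (b) and
Vitali's theorem now give (1), with $u\ge0$ in $L^\infty(0,T;L^1)$ and in
$L^q(0,T;W^{1,q})$. The Dunford--Pettis theorem gives $u_T$.

At almost every point, $\theta_n=1$ for large $n$. By Fatou's lemma,
$\liminf A_n<\infty$ a.e., which forces $Du=0$ a.e.\ on $\{M=0\}$. Fatou's lemma also
gives $\Lambda\in L^1(Q)$.

\emph{The equation of $m$.} On $\{M>0\}$ we have $w_n\to w$ a.e. If $\mu=0$, then
$\alpha<\beta$, and \eqref{flux} with $S=\{m=0\}$ shows that $w_n\to0$ in $L^1(S)$.
Thus $w_n\to w$ in $L^1(Q)$. Each $m_n(t)$ satisfies \eqref{FP} with flux $w_n$ and is
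bounded in $L^{1+\gamma}$. So $m_n(t)$ converges weakly for every $t$, to a
representative of $m$ that satisfies \eqref{FP}. By \eqref{pt},
$|w|\le CA^{1/2}(1+m)$, so Lemma \ref{L:cont} applies. We have proved (i), (iv) and
(2). Convex integral functionals are weakly lower semicontinuous, so \eqref{est} and
\eqref{FG} show that $m(T)g(m(T))$ and $\Psi(\cdot,u_T)$ are integrable. This
completes (ii).

\emph{The inequality for $u$.} On $\{M>0\}$ we have $h_n\to h$ a.e. On $\{M=0\}$,
convexity and \eqref{H2} give $h_n\ge H(m_n+\frac1n,0)-c_2|Du_n|$ for large $n$, so
$\liminf h_n\ge0=h$ by \eqref{H4}. Since $h_n\ge-C(1+M_n^\gamma)$, Fatou's lemma shows
that $u$ is a subsolution with data $(F-h,u_T)$.

Finally, for smooth $\psi\ge0$,
\[
\int u_n(0)\psi\le\int u_n(t)\psi+C_\psi\int_0^t\!\!\int(u_n+F_n+1+M_n^\gamma).
\]
Average over $t\in(0,\tau)$, let $n\to\infty$, and then let $\tau\to0$. This gives (3)
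with $\psi$ in place of $m_0$. Since $u_n(0)$ is bounded in $L^1$, (3) follows by
approximating $m_0$ uniformly.
\end{proof}

\section{Crossed energy inequality}

Let $\eta\ge0$ be an \emph{even} function in $C_c^\infty(\R^N)$ with integral one. A
superscript $\delta$ denotes convolution in $x$ with $\delta^{-N}\eta(\cdot/\delta)$.
If $m$ satisfies (i) and (iv), then $m^\delta\in W^{1,1}(0,T;C^2(\Omega))$ and
$\partial_tm^\delta-\nu\Delta m^\delta=\dive w^\delta$. Let $v\in L^1(0,T;W^{1,1})$ be
a subsolution with data $(s,v_T)$ and defect $\pi$. Taking $\vfi=m^\delta$ in
\eqref{rep} gives
\begin{equation}\label{test}
\langle v(0),m_0^\delta\rangle+\int m^\delta\,d\pi
=\int v_T\,m^\delta(T)+\int_0^T\!\!\int\big[s\,m^\delta+Dv\cdot w^\delta\big].
\end{equation}

Consider two relaxed solutions $(u,m,u_T)$ and $(\tu,\tm,\tu_T)$, with defects $\pi$
and $\tilde\pi$. Set
\[
B(t,x,y)=(F-h)\,\tm+Du\cdot\tw+(\tilde F-\tilde h)\,m+D\tu\cdot w,
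\]
where \emph{the functions without a tilde are evaluated at $(t,x)$, and those with a
tilde at $(t,y)$}. The following bound is the key to the paper.

\begin{lemma}\label{L:point}
$B(t,x,y)\le C\big(\Lambda(t,x)+\tilde\Lambda(t,y)\big)$.
\end{lemma}

\begin{proof}
By \eqref{pt}, and since $0<\alpha/\beta\le1$,
\[
|Du||\tw|\le C\,M^{\alpha/\beta}\tM^{1-\alpha/\beta}A^{1/\beta}\tA^{1/\beta'}
\le C\max(M,\tM)\,A^{1/\beta}\tA^{1/\beta'} .
\]
Apply Young's inequality to $A^{1/\beta}\tA^{1/\beta'}$, putting the small constant in
front of $\tA$ if $M\ge\tM$, and in front of $A$ otherwise. Doing the same for
$|D\tu||w|$, we obtain
\begin{equation}\label{young}
|Du||\tw|+|D\tu||w|\le c_0(\tM A+M\tA)+C(MA+\tM\tA).
\end{equation}
The last term is at most $C(\Lambda+\tilde\Lambda)$. The first is absorbed by the
Hamiltonians. Indeed, \eqref{pt} and $\tm M^\gamma\le M^{1+\gamma}+\tM^{1+\gamma}$ give
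\[
\tm h\ge c_0\tM A-c_0\mu A-C\tm(1+M^\gamma)\ge c_0\tM A-C(\Lambda+\tilde\Lambda),
\]
and similarly for $m\tilde h$. Finally, $f$ is nondecreasing, so
$F\tm+\tilde Fm\le C\big(mf(m)+\tm f(\tm)\big)\le C(\Lambda+\tilde\Lambda)$.
\end{proof}

\begin{prop}\label{P:cross}
Let $D=\limsup_{\delta\to0}\big(\int\tm^\delta d\pi+\int m^\delta d\tilde\pi\big)$.
Then $u_T\tm(T)$ and $\tu_Tm(T)$ are integrable, and
\begin{equation}\label{cross}
\langle u(0)+\tu(0),m_0\rangle+D
\le\int\big[u_T\,\tm(T)+\tu_T\,m(T)\big]+\iint B(t,x,x).
\end{equation}
\end{prop}

\begin{proof}
Write \eqref{test} for $u$ against $\tm$ and for $\tu$ against $m$, and add. Since
$\eta$ is even, the two space-time integrals combine into
\[
\int_{\R^N}\eta(\xi)\iint B(t,x,x-\delta\xi)\,dx\,dt\,d\xi .
\]
Fubini's theorem applies for fixed $\delta$, by \eqref{young} and because $M$ and
$\tM$ belong to $L^\infty(0,T;L^1)$. Translations are continuous in $L^1$. So, for the
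measure $\eta\,d\xi\,dx\,dt$, the integrand converges in measure to $B(t,x,x)$, and its
upper bound from Lemma \ref{L:point} converges in $L^1$. By Fatou's lemma, the upper
limit of the integral is at most $\iint B(t,x,x)$.

For the terminal terms, the definition of $\Psi$ and \eqref{FG} give
\[
0\le u_T(x)\,\tm(T,y)\le\Psi(x,u_T(x))+C\,\tm(T,y)\,g(\tm(T,y)).
\]
Both functions on the right are integrable, so
$\int u_T\tm^\delta(T)\to\int u_T\tm(T)<\infty$ by the same argument. The other
terminal term is symmetric. Lastly, $m_0^\delta\to m_0$ uniformly.
\end{proof}

We draw one consequence for existence and one for uniqueness.

\begin{cor}\label{C:term}
The limit in Proposition \ref{P:limit} satisfies $u_T=G(m(T))$ and \eqref{en}.
Moreover, $u_n(T)\to u_T$ strongly in $L^1(\Omega)$ along a subsequence.
\end{cor}

\begin{proof}
Write $\rho_n=m_n(T)$, $\rho=m(T)$ and $I=(F-h)m+w\cdot Du$. The nonnegative functions
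$m_n(F_n+\theta_nL_n)$ converge to $I$ a.e.\ on $\{m>0\}$, and $I=0$ elsewhere. We use
\eqref{enn}, Fatou's lemma and Proposition \ref{P:limit}(3), and then \eqref{cross} for
two copies of $(u,m,u_T)$. This gives
\begin{equation}\label{chain}
\limsup_n\int G(\rho_n)\rho_n\le\langle u(0),m_0\rangle-\iint I\le\int u_T\,\rho .
\end{equation}
All the functions at time $T$ are nonnegative. Testing the weak convergences with
$\min(\rho,k)$ and $\min(G(\rho),k)$, and letting $k\to\infty$, we find
\[
\liminf_n\int G(\rho_n)\rho\ge\int u_T\,\rho,\qquad
\liminf_n\int G(\rho)\rho_n\ge\int G(\rho)\rho .
\]
Therefore
\[
0\le\limsup_n\int\big(G(\rho_n)-G(\rho)\big)(\rho_n-\rho)
\le\limsup_n\int G(\rho_n)\rho_n-\int u_T\,\rho\le0 .
\]
So equality holds throughout \eqref{chain}, and along a subsequence the nonnegative
functions $(G(\rho_n)-G(\rho))(\rho_n-\rho)$ tend to zero a.e. As $G(x,\cdot)$ is
continuous, this forces $G(\rho_n)\to G(\rho)$ a.e. The convergence holds in $L^1$ by
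equi-integrability. Hence $u_T=G(\rho)$, and the second equality in \eqref{chain} is
\eqref{en}.
\end{proof}

\begin{cor}\label{C:uniq}
Let $(u,m)$ and $(\tu,\tm)$ be weak solutions with
$\langle u(0),m_0\rangle\ge\cE(u,m)$ and $\langle\tu(0),m_0\rangle\ge\cE(\tu,\tm)$. Set
\[
E=(F-h-\tilde F+\tilde h)(m-\tm)+(w-\tw)\cdot(Du-D\tu),
\]
with all functions evaluated at the same point. Then $D+\iint E\le0$.
\end{cor}

\begin{proof}
Inserting the two hypotheses in \eqref{cross} gives
\[
D+\iint E+\int\big(G(m(T))-G(\tm(T))\big)\big(m(T)-\tm(T)\big)\le0 ,
\]
and the last integral is nonnegative.
\end{proof}

\section{Existence and uniqueness for non singular congestion}

Here $\mu>0$. We must show that the limit $u$ has no defect, and that every weak
solution satisfies the hypothesis of Corollary \ref{C:uniq}. Both facts rest on the
following form of Kato's inequality.

\begin{lemma}\label{L:kato}
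Let $v$ be the solution with data $(s,v_T)$, and let $\Phi\in C^2(\R)$ be convex, with
$\Phi'$ bounded. Then $\Phi''(v)|Dv|^2\in L^1(Q)$, and $\Phi(v)$ is a subsolution with
data
\[
\big(\Phi'(v)\,s-\nu\Phi''(v)|Dv|^2,\ \Phi(v_T)\big).
\]
\end{lemma}

\begin{proof}
For smooth data, $\Phi(v)$ is a solution by the chain rule, and integration over $Q$
bounds $\iint\Phi''(v)|Dv|^2$ in terms of the $L^1$ norms of the data. Approximate
general data in $L^1$, use (a), and apply Fatou's lemma to the quadratic term.
\end{proof}

\begin{lemma}\label{L:HJ}
The limit $u$ in Proposition \ref{P:limit} is the solution with data $(F-h,u_T)$.
\end{lemma}

\begin{proof}
Let $z$ be the solution with data $(\min(F-h,j),\min(u_T,j))$. It suffices to show
that $z\le u$ for every $j>0$. Indeed, letting $j\to\infty$ then puts the subsolution
$u$ above the solution, and the two coincide by (a).

We have $z\le K:=j(1+T)$, so $\1_{\{z>0\}}|Dz|^2\in L^1(Q)$ by Lemma \ref{L:kato}. The
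function $v_n=z-u_n\le K$ is a solution with data $(s_n,v_n(T))$, where
\[
s_n\le|F-F_n|+h_n-h,\qquad v_n(T)\le|u_T-u_n(T)| .
\]
Since $\mu>0$ and $\beta\le2$, \eqref{s2} gives $h_n\le C_1(|Du_n|^2+1+M_n^\gamma)$.
On $\{v_n>0\}$ we have $z>u_n\ge0$, and therefore
\[
h_n-h\le2C_1|Dv_n|^2+k_n,\qquad
k_n:=2C_1\1_{\{z>0\}}|Dz|^2+C_1(1+M_n^\gamma)+|h| .
\]
It follows that, on this set,
\[
s_n\le2C_1|Dv_n|^2+r_n,\qquad r_n:=|F-F_n|+\min(k_n,|h_n-h|).
\]
The sequence $k_n$ converges in $L^1(Q)$ and $h_n\to h$ a.e., so $r_n\to0$ in $L^1(Q)$.

Choose $\Phi$ as in Lemma \ref{L:kato}, with $\Phi=0$ on $(-\infty,0]$ and
$\Phi'(r)=r^2e^{2C_1r/\nu}$ on $[0,K]$. Then $\nu\Phi''\ge2C_1\Phi'$ on $(-\infty,K]$.
Hence $\Phi(v_n)\ge0$ is a subsolution with data
$\|\Phi'\|_\infty\,(r_n,|u_T-u_n(T)|)$. These data tend to zero in $L^1$, by Corollary
\ref{C:term}. By (a), $\Phi(z-u)=0$, that is, $z\le u$.
\end{proof}

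For a weak solution, \eqref{s3} and $\mu>0$ show that $b=H_p(m,Du)$ satisfies
$(1+m)|b|^2\in L^1(Q)$. Since $w=mb$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|w^\delta|^2\le m^\delta\,(m|b|^2)^\delta .
\end{equation}

\begin{lemma}\label{L:energy}
Every weak solution satisfies $\langle u(0),m_0\rangle\ge\cE(u,m)$.
\end{lemma}

\begin{proof}
Let $s=F-h$ and $u_T=G(m(T))$. Let $v_k$ be the solution with data $(s_k,u_T)$, where
$s_k=\max(s,-k)$. By (a), $v_k\ge u\ge\inf u>-\infty$. Fix $\eps\in(0,1)$ and put
$S(r)=(1-e^{-\eps r})/\eps$, which is bounded on $[\inf u,\infty)$. Apply Lemma
\ref{L:kato} to $v_k$, with $\Phi=-S$ on this half-line, and then use \eqref{test}:
\[
\int S(v_k(0))\,m_0^\delta\ge\int S(u_T)\,m^\delta(T)
+\iint e^{-\eps v_k}\big[s_km^\delta+Dv_k\cdot w^\delta+\nu\eps|Dv_k|^2m^\delta\big].
\]
By \eqref{CS}, the bracket is at least $-km^\delta-(4\nu\eps)^{-1}(m|b|^2)^\delta$. So
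Fatou's lemma lets us remove the superscripts $\delta$. The new bracket is at least
$-|s|m-(4\nu\eps)^{-1}m|b|^2\in L^1(Q)$. So Fatou's lemma and (a) let us send
$k\to\infty$. Discarding the quadratic term, we reach
\[
\int S(u(0))\,m_0\ge\int S(u_T)\,m(T)+\iint e^{-\eps u}\big[sm+Du\cdot w\big].
\]
Now let $\eps\to0$, using dominated convergence.
\end{proof}

\begin{lemma}\label{L:pos}
Every weak solution satisfies $m>0$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1)$, the function $\ell=\log(m^\delta+\eps)$ satisfies
$\log\eps\le\int\ell(t)\le1$ and
\[
\frac d{dt}\int\ell=\int\Big(\nu|D\ell|^2+\frac{w^\delta\cdot D\ell}{m^\delta+\eps}\Big)
\ge\frac\nu2\int|D\ell|^2-\frac1{2\nu}\int\frac{|w^\delta|^2}{(m^\delta+\eps)^2}.
\]
By \eqref{CS}, the last integrand is dominated by $\eps^{-1}(m|b|^2)^\delta$, and its
limit as $\delta\to0$ is at most $|b|^2$. Hence
$\iint|D\log(m+\eps)|^2\le C(1+|\log\eps|)$. As $\eps\to0$, the functions
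$\log(m+\eps)/\log\eps$ converge to $\1_{\{m=0\}}$ in $L^1(Q)$, while their spatial
gradients tend to zero in $L^2(Q)$. So $\1_{\{m=0\}}$ depends only on $t$. It vanishes
because $\int m(t)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ns}]
Existence follows from Proposition \ref{P:limit}, Corollary \ref{C:term} and Lemma
\ref{L:HJ}. For two weak solutions, Lemma \ref{L:energy} and Corollary \ref{C:uniq}
give $\iint E\le0$. By Lemma \ref{L:pos} and \eqref{mon}, $m=\tm$ and $Du=D\tu$ a.e.
Then $m(T)=\tm(T)$ by continuity. Thus $u$ and $\tu$ are solutions with the same
data, and $u=\tu$.
\end{proof}

\section{Existence and uniqueness for singular congestion}

\begin{proof}[Proof of Theorem \ref{T:s}]
Proposition \ref{P:limit} and Corollary \ref{C:term} already provide a weak solution
in the sense of Definition \ref{D:s}.

Consider two weak solutions. They satisfy \eqref{en}, so $D+\iint E\le0$ by Corollary
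\ref{C:uniq}. We examine the sign of $E$.
\begin{itemize}
\item Where $m,\tm>0$, condition \eqref{mon} gives $E>0$ unless $(m,Du)=(\tm,D\tu)$.
\item Where $m=\tm=0$, we have $Du=D\tu=0$ and $E=0$.
\item Where $m=0<\tm$, the functions $h$, $w$ and $Du$ vanish, so
\[
E=\tm\big(F(\tm)-F(0)+L(\tm,D\tu)\big)>0 .
\]
The case $\tm=0<m$ is symmetric.
\end{itemize}
Therefore $m=\tm$ and $Du=D\tu$ a.e., and $D=0$. In particular, $u$ and $\tu$ are
subsolutions with the same data, and $u-\tu=c(t)$ depends only on time.

Let $\zeta\in C^\infty([0,T])$ with $\zeta(0)=0$. Take $\vfi=\zeta(t)\,m^\delta$ in
\eqref{rep}, for $u$ and for $\tu$, and subtract. Since $\int m^\delta(t)=1$,
\[
\Big|\int_0^Tc\,\zeta'\,dt\Big|=\Big|\int\zeta\,m^\delta\,d(\pi-\tilde\pi)\Big|
\le\|\zeta\|_\infty\int m^\delta\,d(\pi+\tilde\pi).
\]
The right side tends to zero as $\delta\to0$, because $D=0$. As $\zeta'$ is an
arbitrary smooth function, $c=0$.
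\end{proof}

\end{document}
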